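\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\V}{\mathcal V}
\newcommand{\Non}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\ord}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The KdV approximation near the Eckhaus boundary\\
-- Sobolev data and the optimal time scale --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near the Eckhaus boundary, long-wave modulations of size $\eps^2$ of wave trains in the complex Ginzburg-Landau equation are formally governed by the KdV equation. Haas, de Rijk and Schneider justified this for analytic data and times $t\le\tau_1\eps^{-3}$, with $\tau_1$ sufficiently small, and asked whether analyticity can be dropped. We show that it can, and we determine how long the approximation lasts. For all data in $H^1$ it is valid, uniformly in space, for $t=o(\eps^{-7/2})$. For data in $H^5$ the error is $\ord(\eps^3(1+\eps^3t)^2)$. Solitons attain this bound, so both the rate and the time scale are optimal. For data in $L^2$ we obtain validity up to $t=\eps^{-\gamma}$ for every $\gamma<10/3$. The proof combines the fourth-order damping of the critical mode with a positivity property of the KdV tau function.

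\textbf{Keywords.} Modulation equation, Eckhaus boundary, Sobolev spaces, long-time validity, tau function
\end{abstract}

\section{Introduction}

The complex Ginzburg-Landau equation
\begin{equation}\label{GL}
\partial_T\Psi=(1+i\alpha)\partial_X^2\Psi+\Psi-(1+i\beta)\Psi|\Psi|^2,\qquad X\in\R,\ T\ge0,
\end{equation}
has, for $0<|\zeta|<1$, the wave trains
\[
\Psi_{\rm per}=\sqrt{1-\zeta^2}\,e^{i(\zeta X+\Omega_0T)},\qquad \Omega_0=-\alpha\zeta^2-\beta(1-\zeta^2).
\]
If $1+\alpha\beta>0$, they lose spectral stability when $|\zeta|$ crosses a critical value, the Eckhaus boundary. Van Harten~\cite{vH} determined the set $\mathcal A_s$ of parameters $(\alpha,\beta)$ for which the sidebands become unstable first. He showed formally that for $(\alpha,\beta)\in\mathcal A_s$ with $\alpha\ne\beta$, and at distance $\ord(\eps^2)$ from the boundary, a modulation $\eps^2A(\eps x,\eps^3t)$ of the wave number obeys the Korteweg-de Vries (KdV) equation
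\begin{equation}\label{KdV}
\partial_\tau A=\gamma_{lin}\partial_\xi^3A+\gamma_{non}\partial_\xi(A^2),\quad
\gamma_{lin}=(\beta-\alpha)\frac{1+\alpha\beta}{1+\beta^2},\quad\gamma_{non}=\beta-\alpha.
\end{equation}
Here $(x,t)$ are co-moving coordinates, see~\S\ref{sec:mod}.

Away from the Eckhaus boundary, modulation equations for~\eqref{GL} have been justified in~\cite{MS,DSSS}. A validity result for~\eqref{KdV} was stated, with a sketch of proof, in~\cite[\S7.5]{DSSS}. The only complete proof known to us is that of Haas, de Rijk and Schneider~\cite[Theorem~6.1]{HRS}. Given a solution $A$ on $[0,\tau_0]$ which is analytic in a strip, they construct a modulated wave train that stays $\ord(\eps^3)$-close to the approximation for $\eps^3t\le\tau_1$. Their method uses up the strip of analyticity, so that in general $\tau_1<\tau_0$. The case of Sobolev data is left open in~\cite[\S8.2]{HRS}. For the conservative Boussinesq equation, the KdV approximation has recently been justified for rough data~\cite{HG} and for $\tau$ of order $|\log\eps|$~\cite{HJ}. Logarithmic times are what an exponential Gr\"onwall bound allows.

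In this paper we answer the question of~\cite{HRS} and find the time scale on which~\eqref{KdV} ceases to be valid. For arbitrary data in $H^5$ the error relative to the amplitude is $\ord(\eps(1+\tau)^2)$ in the supremum norm, and for solitons it is no smaller. For data in $H^1$ the relative error still tends to zero whenever $\tau=o(\eps^{-1/2})$. In $L^2$-based norms the same holds up to a logarithm. We assume no smallness of $A$, no weighted decay, and nothing about its scattering data.

The proof has two parts. First, the critical mode solves~\eqref{KdV} up to a residual of order $\eps$. The residual contains a fourth-order damping, which absorbs all loss of derivatives and gives bounds up to $\tau\sim1/\eps$. Second, we bound the growth of perturbations under the KdV flow linearly in time. The idea is that the tau function is a Laplace transform with respect to the initial datum. A representation of this type, as an integral over the non-intersecting paths of the Airy line ensemble, is due to Quastel and Rodriguez~\cite{QR}; see also~\cite{BCR,QRe}. We need only a weak form of it, which we prove directly from the classical formulas of Crum~\cite{Crum} and of Karlin and McGregor~\cite{KM}.

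In~\S\ref{sec:mod} and~\S\ref{sec:par} we recall the setting of~\cite{vH,HRS}. We derive~\eqref{KdV} with an exact remainder in~\S\ref{sec:der} and collect the function spaces and quoted results in~\S\ref{sec:setup}. The theorems are stated in~\S\ref{sec:main} and proved in~\S\S\ref{sec:proof}--\ref{sec:sharp}. In~\S\ref{sec:disc} we return to~\eqref{GL} and say what remains open. Two technical lemmas are proved in the appendix.

\medskip
{\bf Notation.} The positive constants $C$ and $c$ may change from line to line and depend neither on $\eps$ nor on time. We write $\jb t=(1+t^2)^{1/2}$ and $D=-i\partial_\xi$. The $L^2$ inner product is $\jb{\cdot,\cdot}$, and the Fourier transform is unitary.

\section{The equations for the modulation}\label{sec:mod}

As in~\cite[\S2]{HRS} we set
\[
\Psi=\Psi_{\rm per}e^{s+i\phi},\quad \sigma=\zeta^{-2}-1,\quad t=\zeta^2T,\quad x=\zeta\big(X-2(\alpha-\beta)\zeta T\big),
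\]
and $\psi=\partial_x\phi$. Then $V=(\psi,s)$ solves
\begin{equation}\label{mod}
\partial_tV=LV+\begin{pmatrix}\partial_x\Non_1\\ \Non_2\end{pmatrix},\quad
L=\begin{pmatrix}\partial_x^2-2\beta\partial_x&\alpha\partial_x^3+2\partial_x^2-2\sigma\beta\partial_x\\
-\alpha\partial_x-2&\partial_x^2-2\beta\partial_x-2\sigma\end{pmatrix},
\end{equation}
where
\begin{align*}
\Non_1&=\alpha s_x^2-\alpha\psi^2+2\psi s_x-\sigma\beta(e^{2s}-1-2s),\\
\Non_2&=s_x^2-\psi^2-2\alpha\psi s_x-\sigma(e^{2s}-1-2s).
\end{align*}
The phase is recovered from
\begin{equation}\label{phase}
\partial_t\phi=\psi_x-2\beta\psi+\alpha s_{xx}+2s_x-2\sigma\beta s+\Non_1 .
\end{equation}

\section{The parameter regime}\label{sec:par}

With $\gamma=(\alpha k^2-2ik)/\sigma$ and the principal square root, the symbol $\widehat L(k)$ has the eigenvalues
\[
\lambda_\pm(k)=-2i\beta k-k^2-\sigma\pm\sigma\sqrt{1-2\beta\gamma-\gamma^2}.
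\]
Hence $\Re\lambda_-\le-\sigma-k^2$ and $\lambda_+(k)=-c_2k^2+ic_3k^3-c_4k^4+\ord(|k|^5)$. The real coefficients $c_j$ depend smoothly on $\sigma$, and
\[
c_2=(1+\alpha\beta)\Big(1-\frac{\sigma_s}\sigma\Big),\qquad c_3|_{\sigma=\sigma_s}=-\gamma_{lin},\qquad
\sigma_s=\frac{2(1+\beta^2)}{1+\alpha\beta}.
\]
Throughout the paper we fix $\mu\in\R$ and assume
\[
(\alpha,\beta)\in\mathcal A_s,\qquad\alpha\ne\beta,\qquad\sigma=\sigma_s-\mu\eps^2 .
\]
The regime of~\cite{HRS} is $\mu=1$. All that we use of $\mathcal A_s$ is that $1+\alpha\beta>0$ and that, at $\sigma=\sigma_s$,
\begin{equation}\label{H}
c_4>0\qquad\text{and}\qquad\Re\lambda_+(k)<0\quad\text{for }k\ne0,
\end{equation}
see~\cite[\S3]{HRS}. For $z\in\mathbb C^2$ let $|z|_k^2=|z_1|^2+\jb k^2|z_2|^2$.

\begin{lemma}\label{lem:spec}
There is $k_0>0$ such that the following holds for small $\eps$.

(i) For $|k|\le2k_0$ the eigenvalue $\lambda_+(k)$ has a left eigenvector $\ell(k)=(1,ik\ell_2(k))$ and a right eigenvector $\ee(k)$, both smooth in $(k,\sigma)$, with
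\[
\ell(k)\ee(k)=1,\qquad\ell_2(0)=-\beta,\qquad\ee_0:=\ee(0)=(1,-\sigma^{-1})^\top.
\]

(ii) For $|\eps K|\le k_0$ the symbol $\Lambda(K)=\eps^{-4}\lambda_+(\eps K)+i\eps^{-1}\gamma_{lin}K^3$ satisfies
\[
|\Lambda(K)|\le CK^2\jb K^2,\qquad\Re\Lambda(K)\le CK^2-cK^4.
\]

(iii) Let $\mathcal P(k)=\mathbf 1_{|k|\le k_0}\ee(k)\ell(k)$. For $k\in\R$ there is an inner product on $\ker\mathcal P(k)$ with
\[
c|z|_k^2\le(z,z)_k\le C|z|_k^2,\qquad2\Re(\widehat L(k)z,z)_k=-\jb k^2|z|_k^2 .
\]
\end{lemma}

\begin{proof}
The eigenvalue $0$ of $\widehat L(0)$ is simple, with eigenvectors $(1,0)$ and $\ee_0$. This gives (i), where $\ell_2(0)$ is read off at order $k$ from the second component of $\ell\widehat L=\lambda_+\ell$. Part (ii) follows from the expansion of $\lambda_+$, because $c_2$ and $c_3+\gamma_{lin}$ are $\ord(\eps^2)$ and $c_4>0$.

For (iii) we claim that $|e^{t\widehat L(k)}z|_k\le Ce^{-c\jb k^2t}|z|_k$ on $\ker\mathcal P(k)$. If $|k|\le k_0$, then $z$ is an eigenvector for $\lambda_-$. For large $|k|$, the matrix $\widehat L(k)$ equals $-k^2\left(\begin{smallmatrix}1&\alpha\\-\alpha&1\end{smallmatrix}\right)+\ord(|k|)$ in the coordinates $(z_1,ikz_2)$. On the remaining bounded range the claim follows from~\eqref{H} and compactness. Now put $(z,z)_k=\jb k^2\int_0^\infty|e^{t\widehat L(k)}z|_k^2\,dt$. The lower bound holds because $|\widehat L(k)z|_k\le C\jb k^2|z|_k$.
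\end{proof}

\section{Derivation of the KdV equation}\label{sec:der}

We write
\[
V(x,t)=\eps^2\V(\xi,\tau),\qquad\xi=\eps x,\quad\tau=\eps^3t,\qquad\Non_j^\eps=\eps^{-4}\Non_j .
\]
Let $\Pi$ be the Fourier projection onto $|\eps K|\le k_0$. We split $\V$ into a critical and a damped part, both real-valued:
\[
a=\Pi\ell(\eps D)\V,\qquad w=\V-\ee(\eps D)a .
\]
Then~\eqref{mod} is equivalent to
\begin{align}
\partial_\tau a&=\gamma_{lin}\partial_\xi^3a+\gamma_{non}\partial_\xi(a^2)+\Res,\label{aeq}\\
\partial_\tau w&=\eps^{-3}\widehat L(\eps D)w+\eps^{-1}(1-\mathcal P(\eps D))(\eps\partial_\xi\Non_1^\eps,\Non_2^\eps)^\top,\label{weq}
\end{align}
where
\begin{equation}\label{res}
\Res=\eps\Lambda(D)a+\partial_\xi g,\qquad g=\Pi\big(\Non_1^\eps+\ell_2(\eps D)\Non_2^\eps\big)-\gamma_{non}a^2 .
\end{equation}
Let $g_0$ be the part of $g$ that is quadratic in $a$ and does not contain $w$. It is a bilinear Fourier multiplier with symbol
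\begin{equation}\label{symb}
\mathbf 1_{|k_1+k_2|\le k_0}\,b(k_1,k_2)-\gamma_{non},\qquad k_j=\eps K_j,
\end{equation}
where $b$ is smooth and symmetric. Inserting $\ee_0$ and $\ell_2(0)$ we find
\[
b(0,0)=(-\alpha-2\beta/\sigma)-\beta(-1-2/\sigma)=\gamma_{non}.
\]
Hence~\eqref{symb} is $\ord(\eps(|K_1|+|K_2|))$, and $\Res$ is formally of order $\eps$.

\section{The functional analytic set-up}\label{sec:setup}

For $m\in\N_0$ and $\V=(\V_1,\V_2)$ we use the norm
\[
\|\V\|_m=\|(\V_1,\V_2,\eps\partial_\xi\V_2)\|_{H^m}.
\]
It is equivalent to $\|a\|_{H^m}+\|w\|_m$, uniformly in $\eps$. By the form of $\ell$,
\begin{equation}\label{aV}
a-\V_1=\eps\partial_\xi\tilde a\qquad\text{with}\qquad\|\tilde a\|_{H^m}\le C\|\V\|_m .
\end{equation}
System~\eqref{mod} is semilinear parabolic on the scale $X^r=H^r\times H^{r+1}$. Its nonlinearity is Lipschitz from bounded subsets of $X^m$ to $X^{m-7/4}$; for $m=0$ this follows from $L^1\subset H^{-3/4}$. Thus data in $X^m$ give a unique local solution, which is smooth for $t>0$ and persists as long as its $X^m$-norm is bounded~\cite{Henry}. Since $a$ has bounded Fourier support, it is $C^1$ in time with values in $H^\infty=\bigcap_mH^m$.

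By $P_N$, $N=1,2,4,\dots$, we denote smooth Littlewood-Paley projections, where $P_1$ contains all low frequencies, and by $P_{\le N}$ their partial sums. We put
\[
\omega_p(t)=\jb t\quad\text{for }2<p\le\infty,\qquad\omega_2(t)=\jb t\log(2+t).
\]

The substitution $q=-\gamma_{non}A/(3\gamma_{lin})$, with new time $|\gamma_{lin}|\tau$ and new space variable $-\mathrm{sgn}(\gamma_{lin})\xi$, turns~\eqref{KdV} into
\begin{equation}\label{q}
q_t=-q_{xxx}+6qq_x .
\end{equation}
Whenever we work with $q$, the letters $x,t$ denote these new variables. Estimates for~\eqref{q} are used for~\eqref{KdV} without further comment, and $\Phi$ denotes the flow of either equation. We quote the following facts about real solutions.

\begin{itemize}
\item[(K1)] Equation~\eqref{q} is globally well-posed in $H^m$ for $m\in\N_0$, and the flow is smooth on $H^\infty$~\cite{Bou,KPV93}.
\item[(K2)] There are conserved quantities $E_0=\int q^2$ and
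\[
E_m(q)=\int(\partial_x^mq)^2+\pi_m(q,\dots,\partial_x^{m-1}q),\qquad m\ge1.
\]
The polynomial $\pi_m$ has no terms of degree below three, and $|\int\pi_m|\le\frac12\|\partial_x^mq\|_{L^2}^2+C(\|q\|_{L^2})$. In particular, $H^m$-bounds hold uniformly in time. For Schwartz $q$, the $E_m$ are determined by the transmission coefficient of $-\partial_x^2+q$~\cite{ZF,BS}.
\item[(K3)] For $j\in\{0,1\}$, uniformly in $t$ and $n$~\cite{Kato,KPV91},
\[
\int_t^{t+1}\|q(t')\|_{H^{j+1}(n,n+1)}^2\,dt'\le C(\|q(0)\|_{H^j}).
\]
\item[(K4)] Let $\mathcal K=(\kappa^2-\partial_x^2)^{-1/2}q\,(\kappa^2-\partial_x^2)^{-1/2}$. Then $\operatorname{tr}\mathcal K^2=\kappa^{-1}\int|\hat q|^2(k^2+4\kappa^2)^{-1}dk$, and $\sum_{l\ge2}(-1)^l\operatorname{tr}\mathcal K^l/l$ is conserved for $\kappa\ge C(\|q(0)\|_{L^2})$~\cite[\S2]{KVZ}.
\end{itemize}
By (K4) and the conservation of $E_0$, the integral $\int k^2(k^2+4\kappa^2)^{-1}|\hat q|^2dk$ varies by $\ord(\kappa^{-3/2})$ along a solution. Therefore
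\begin{equation}\label{equi}
\lim_{N\to\infty}\sup_{t\ge0}\|(1-P_{\le N})q(t)\|_{L^2}=0\qquad\text{if }q(0)\in L^2 .
\end{equation}

\section{Main results}\label{sec:main}

Let $V=\eps^2\V$ be the solution of~\eqref{mod} with
\[
V(x,0)=\eps^2(A_0,B_0)(\eps x),
\]
and let $A$ be the global solution of~\eqref{KdV} with $A(0)=A_0$. No relation between $A_0$ and $B_0$ is required.

\begin{theorem}\label{thm1}
Let $M>0$ and $2\le p\le\infty$. There are $C,c,\eps_0>0$ such that for all $\eps\in(0,\eps_0)$ and all data with $\|(A_0,B_0)\|_5\le M$ the solution exists for $0\le\tau\le c/\eps$ and satisfies there
\[
\|\V(\tau)-A(\tau)\ee_0\|_{L^p}\le C\eps\jb\tau\,\omega_p(\tau)+Ce^{-c\tau/\eps^3}\|B_0+\sigma^{-1}A_0\|_{H^1}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $m\ge5$ be an integer, $\|(A_0,B_0)\|_m\le M$ and $\|B_0+\sigma^{-1}A_0\|_{H^1}\le M\eps$. Put $V_{app}(x,t)=\eps^2A(\eps x,\eps^3t)\ee_0$. Then for small $\eps$ and $0\le t\le c\eps^{-4}$,
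\begin{align*}
\|V(t)-V_{app}(t)\|_{L^\infty}&\le C\eps^3(1+\eps^3t)^2,\\
\|V(t)-V_{app}(t)\|_{H^m}&\le C\eps^{5/2}(1+\eps^3t)^2\log(2+\eps^3t).
\end{align*}
\end{corollary}

\begin{remark}
If $A_0\in H^{m+2}$, the approximation used in~\cite{HRS} differs from $V_{app}$ by $\ord(\eps^3)$ in $L^\infty$ and by $\ord(\eps^{5/2})$ in $H^m$. Hence~\cite[Theorem~6.1]{HRS} holds without analyticity and with $\tau_1=\tau_0$ for every $\tau_0$.
\end{remark}

If no rate is asked for, much less regularity is needed.

\begin{theorem}\label{thm2}
Let $(A_0,B_0)\in H^m\times H^{m+1}$ be independent of $\eps$, and let $\tau_\eps\ge2$. Assume that, as $\eps\to0$, one of the following holds:
\begin{itemize}
\item[(a)] $m=1$, $2<p\le\infty$ and $\eps\tau_\eps^2\to0$;
\item[(b)] $m=1$, $p=2$ and $\eps\tau_\eps^2\log\tau_\eps\to0$;
\item[(c)] $m=0$, $p=2$ and $\eps\tau_\eps^3\log^2\tau_\eps\to0$.
\end{itemize}
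Then the solution exists on $[0,\tau_\eps]$ for small $\eps$, and
\[
\lim_{\eps\to0}\ \sup_{\eps^2\le\tau\le\tau_\eps}\|\V(\tau)-A(\tau)\ee_0\|_{L^p}=0 .
\]
\end{theorem}

The restriction $\tau\ge\eps^2$ only removes the initial layer in which $B_0$ relaxes to $-\sigma^{-1}A_0$. Our last theorem shows that for $p>2$ the bound in Theorem~\ref{thm1} and the range of times in Theorem~\ref{thm2}(a) are optimal.

\begin{theorem}\label{thm3}
Let $\mu\ne0$ and $2\le p\le\infty$. Let $A$ be a soliton of~\eqref{KdV} and $B_0=-\sigma^{-1}A_0$. For all soliton speeds except at most one, there are $c,\tau_*,\eps_0>0$ such that
\[
\|\V(\tau)-A(\tau)\ee_0\|_{L^p}\ge c\min\{1,\eps\tau^2\}\qquad\text{for }0<\eps<\eps_0,\quad\tau_*\le\tau\le c/\eps .
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof}

\subsection{Outline}

We regard the exact critical mode $a$ as an approximate solution of the KdV equation. Let $d=a(0)-A_0$ and $r\ge0$. Differentiating $\Phi_{\tau+r}(A_0+\theta d)$ in $\theta$ and $\Phi_{\tau+r-\tau'}(a(\tau'))$ in $\tau'$ gives the nonlinear variation of constants formula
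\begin{equation}\label{voc}
\begin{split}
\Phi_r(a(\tau))-\Phi_r(A(\tau))={}&\int_0^1\Phi_{\tau+r}'(A_0+\theta d)\,d\;d\theta\\
&+\int_0^\tau\Phi'_{\tau+r-\tau'}(a(\tau'))\,\Res(\tau')\,d\tau' .
\end{split}
\end{equation}
Here $\Phi'$ is the derivative with respect to the datum. If $A_0\notin H^\infty$, we apply~\eqref{voc} with $P_{\le N}A_0$ in place of $A_0$, keeping $a$ unchanged, and let $N\to\infty$ in the resulting estimates by (K1). For large $N$ this replaces $d$ by $P_{\le N}d$.

The residual is estimated in~\S\ref{sec:res} and $\Phi'$ in~\S\S\ref{sec:tau}--\ref{sec:lin}. No Gr\"onwall argument for the error is needed.

\subsection{The residual estimates}\label{sec:res}

\begin{proposition}\label{prop:ap}
Let $m\in\N_0$ and $\|\V(0)\|_m\le M$. For small $\eps$ the solution exists for $0\le\tau\le c/\eps$, and there, with constants depending on $m$ and $M$,
\begin{gather}
\|a(\tau)\|_{H^m}^2+\|w(\tau)\|_m^2+\int_0^\tau\big(\eps\|a\|_{H^{m+2}}^2+\eps^{-3}\|w\|_m^2\big)\le C,\label{ap1}\\
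\|w(\tau)\|_m\le Ce^{-c\tau/\eps^3}\|w(0)\|_m+C\eps,\qquad\int_0^\tau\|w\|_m\le C\eps,\label{ap2}\\
\|a(\tau)\|_{L^2}^2\le\|a(0)\|_{L^2}^2+C\eps\jb\tau,\qquad\int_0^\tau\|\Res\|_{H^{-2}}\le C(\eps\jb\tau)^{1/2}.\label{ap3}
\end{gather}
If $m\ge1$, then also
\begin{equation}\label{ap4}
\int_0^\tau\big(\|g\|_{H^{m-1}}+\|\Res\|_{H^{m-4}}\big)\le C\eps\jb\tau .
\end{equation}
\end{proposition}

\begin{proof}
We work on an interval on which $\|a\|_{H^m}+\|w\|_m\le M'$, and for the moment allow $C$ to depend on $M'$. The quantity $\mathcal W_m=\int\jb K^{2m}(\hat w,\hat w)_{\eps K}\,dK$ is equivalent to $\|w\|_m^2$. From~\eqref{weq} and Lemma~\ref{lem:spec}(iii),
\[
\partial_\tau\mathcal W_m\le-\eps^{-3}\|\jb{\eps D}w\|_m^2+C\eps^{-1}\|\jb{\eps D}w\|_m\|\Non^\eps\|_{H^m}.
\]
Young's inequality and Lemma~\ref{lem:non} give, for small $\eps$,
\begin{equation}\label{West}
\partial_\tau\mathcal W_m\le-\tfrac12\eps^{-3}\|w\|_m^2+C\eps(1+\|a\|_{H^1}^2).
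\end{equation}

Let $E_m$ be the quantity in (K2), transferred to~\eqref{KdV} and normalized to have leading term $\|\partial_\xi^ma\|_{L^2}^2$. For $m\ge1$ the partial derivatives of $\pi_m$, evaluated at $(a,\dots,\partial_\xi^{m-1}a)$, are bounded in the algebra $H^1$. Hence~\eqref{aeq} gives, for all $m\ge0$,
\[
\partial_\tau E_m(a)\le2\jb{\partial_\xi^ma,\partial_\xi^m\Res}+C\|\Res\|_{H^{m-2}}.
\]
By~\eqref{res} and Lemma~\ref{lem:spec}(ii) the right-hand side is at most
\[
-c\eps\|a\|_{H^{m+2}}^2+C(1+\|a\|_{H^{m+2}})(\eps+\|g\|_{H^{m-1}}).
\]
We insert Lemma~\ref{lem:non} and use $\|a\|_{H^1}^2\le C\|a\|_{H^2}$ and Young's inequality. This yields
\begin{equation}\label{Eest}
\partial_\tau E_m(a)\le-c\eps\|a\|_{H^{m+2}}^2+C\eps+C\eps^{-1}\|w\|_m^2 .
\end{equation}
Adding~\eqref{West}, we obtain
\[
\partial_\tau\big(E_m(a)+\mathcal W_m\big)+c\eps\|a\|_{H^{m+2}}^2+c\eps^{-3}\|w\|_m^2\le C(M')\eps .
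\]
Thus $E_m+\mathcal W_m$ increases by at most $1$ up to time $1/(C(M')\eps)$. For $m=0$ this bounds $\|a\|_{L^2}+\|w\|_0$ in terms of $M$ alone. For $m\ge1$ it bounds $\|a\|_{H^m}+\|w\|_m$ in terms of $M$ alone, by (K2) and the case $m=0$. We choose $M'$ larger than this bound, and a continuity argument gives~\eqref{ap1}.

The first estimate in~\eqref{ap2} follows from~\eqref{West} and $\|a\|_{H^1}\le C/\eps$. The second follows from~\eqref{ap1}, the Cauchy-Schwarz inequality and $\tau\le c/\eps$. Integrating~\eqref{Eest} with $m=0$ gives the first estimate in~\eqref{ap3}. The bounds on $g$ and $\Res$ follow from~\eqref{res}, Lemma~\ref{lem:non}, \eqref{ap1} and~\eqref{ap2}; for~\eqref{ap3} we use $\eps\int_0^\tau\|a\|_{H^2}\le C(\eps\tau)^{1/2}$.
\end{proof}

\subsection{The tau function}\label{sec:tau}

For $q_0\in H^\infty$, $q(t)=\Phi_t(q_0)$ and $t\ge0$ we define
\begin{equation}\label{F}
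F_t(x;q_0)=\int_0^t\Big(\frac12q_x(x,t')+\frac32\int_x^\infty q(y,t')^2\,dy\Big)dt' .
\end{equation}
By~\eqref{q},
\begin{equation}\label{qF}
q(t)=q_0-2\partial_x^2F_t,
\end{equation}
so $e^{F_t}$ is the tau function divided by its initial value. Estimating $P_1F_t$ by~\eqref{F} and $(1-P_1)F_t$ by~\eqref{qF}, we find
\begin{equation}\label{Fbound}
\|F_t\|_{L^\infty}\le C(\|q_0\|_{L^2})\jb t .
\end{equation}

We call $Z\colon(-2,2)\to[0,\infty)$ a \emph{ridge function} if it extends holomorphically to $|\Re z|<2$ with $|Z(z)|\le Z(\Re z)$. Laplace transforms of finite positive measures with compact support are examples, and the class is preserved under multiplication by $e^{c_0+c_1z}$ with $c_0,c_1\in\R$. Ridge functions are log-convex by the three-lines theorem. A pointwise convergent sequence of them is therefore locally bounded in the strip, and by Vitali's theorem its limit is a ridge function.

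\begin{proposition}\label{prop:ridge}
For real $q_0,v\in H^\infty$, $t\ge0$ and $x\in\R$, the function $\theta\mapsto\exp F_t(x;q_0+\theta v)$ is a ridge function.
\end{proposition}

\begin{proof}
As $F_t(x;\cdot)$ is continuous on $H^2$, we may assume $q_0,v\in C_c^\infty$. We may also assume $t>0$. Put $q^{(0)}=q_0+\theta v$ with $|\theta|<2$.

{\bf a) Darboux transformations.} Let $q$ be a real Schwartz function and $\kappa>\|q\|_{L^\infty}^{1/2}$. Let $f$ solve
\begin{equation}\label{jost}
f''=(q+\kappa^2)f,\qquad f(-\infty)=0,\qquad\lim_{x\to\infty}e^{-\kappa x}f(x)=1 .
\end{equation}
This solution is positive and increasing, and $u=f'/f-\kappa$ is a Schwartz function with
\begin{equation}\label{ric}
u'+(2\kappa+u)u=q .
\end{equation}
Since $2\kappa+u\ge\kappa$, we have $\|u\|_{L^\infty}\le\|q\|_{L^\infty}/\kappa$. Set $\mathcal D_\kappa q=q-2u'$. The operator $\partial_x-\kappa-u$ intertwines $-\partial_x^2+q$ and $-\partial_x^2+\mathcal D_\kappa q$, and it tends to $\partial_x-\kappa$ at both ends of the line. So the two potentials have the same transmission coefficient, and by (K2) the same values of all $E_m$.

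Consequently, if $\kappa_1<\dots<\kappa_n$ and $\kappa_1$ is large, the iterates
\[
q^{(i)}=\mathcal D_{\kappa_i}q^{(i-1)}=q^{(i-1)}-2u_i'
\]
are defined and bounded in every $H^m$, uniformly in $n$, $\theta$ and the $\kappa_i$. Let $f_j$ solve~\eqref{jost} for $q^{(0)}$ and $\kappa_j$, and let $W_i$ be the Wronskian of $f_1,\dots,f_i$, with $W_0=1$. Crum's formula~\cite{Crum} reads
\[
W_i/W_{i-1}=(\partial_x-\kappa_{i-1}-u_{i-1})\cdots(\partial_x-\kappa_1-u_1)f_i .
\]
This is $\prod_{l<i}(\kappa_i-\kappa_l)$ times the solution of~\eqref{jost} for $q^{(i-1)}$ and $\kappa_i$, and that solution is $\exp(\kappa_ix-\int_x^\infty u_i)$. With $\mathcal I[q](x)=-\frac12\int_x^\infty(y-x)q(y)\,dy$ we conclude that
\begin{equation}\label{crum}
W_n=\prod_{l<i}(\kappa_i-\kappa_l)\;\exp\Big(\sum_i\kappa_ix+\mathcal I[q^{(n)}]-\mathcal I[q^{(0)}]\Big).
\end{equation}

{\bf b) Positivity.} Let $H=-\partial_x^2+q^{(0)}$. The function
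\[
f_j^r=e^{\kappa_j\cdot}-\int_0^re^{-r'(H+\kappa_j^2)}\big(q^{(0)}e^{\kappa_j\cdot}\big)\,dr'
\]
solves $\partial_rf_j^r=-(H+\kappa_j^2)f_j^r$. As $r\to\infty$ it converges uniformly to $e^{\kappa_j\cdot}-(H+\kappa_j^2)^{-1}(q^{(0)}e^{\kappa_j\cdot})=f_j$. The determinant $\det(f_j^r(x_i))$ solves the heat equation with potential $\sum_i(q^{(0)}(x_i)+\kappa_i^2)$ in the chamber $x_1<\dots<x_n$. It vanishes on the walls and grows at most exponentially. The Feynman-Kac formula gives, as in~\cite{KM},
\[
\det(f_j^r(x_i))=\mathbb E\Big[\mathbf 1_{\Omega_r}\det\big(e^{\kappa_jY_i(r)}\big)\exp\Big(-\sum_i\int_0^r\big(q^{(0)}(Y_i)+\kappa_i^2\big)dr'\Big)\Big].
\]
Here the $Y_i$ are independent Brownian motions with generator $\partial_x^2$, started at $x_i$, and $\Omega_r$ is the event that no two of them meet up to time $r$. On $\Omega_r$ the determinant on the right is a generalized Vandermonde determinant with ordered arguments, hence positive. So the right-hand side is a Laplace transform in $\theta$, and thus a ridge function.

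Let $r\to\infty$, divide by $\prod_{l<i}(x_i-x_l)$, and let all $x_i$ tend to $x$. This shows that $W_n(x)$ is a ridge function of $\theta$. Since $\mathcal I[q^{(0)}]$ is affine in $\theta$, so is $\exp\mathcal I[q^{(n)}](x)$ by~\eqref{crum}, for every $x$.

{\bf c) The continuum limit.} Let $h=1/(2\kappa)$ be small, and let $q$ be a translate of one of the iterates. By~\eqref{ric}, $u=h(1+h\partial_x)^{-1}(q-u^2)$. Together with $\|u\|_{L^\infty}\le Ch$ this gives $\|u\|_{H^1}\le Ch$ and then $\|u-hq\|_{H^1}\le Ch^2$. Moreover,
\[
q_+:=(\mathcal D_\kappa q)(\cdot+2h)=e^{2h\partial_x}\frac{1-h\partial_x}{1+h\partial_x}\,q+2h\,\partial_x\frac{e^{2h\partial_x}}{1+h\partial_x}\,u^2 .
\]
The first multiplier has the symbol $e^{2i(hk-\arctan hk)}=1+\frac23ih^3k^3+\ord(|hk|^5)$. The operator $e^{2h\partial_x}(1+h\partial_x)^{-1}$ is convolution with a probability measure whose first absolute moment is $\ord(h)$. With $\delta=\frac23h^3$ it follows that
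\[
q_+-q=\delta\big(-q'''+3(q^2)'\big)+R_1''+R_2',
\]
where $R_1,R_2$ are Schwartz and $\|R_1\|_{H^2}+\|R_2\|_{H^1}+\|R_2\|_{L^1}\le Ch^4$. Therefore $\|q_+-\Phi_\delta(q)\|_{L^2}\le Ch^4$ and
\begin{equation}\label{step}
\mathcal I[q_+](x)-\mathcal I[q](x)=\delta\Big(\frac12q'(x)+\frac32\int_x^\infty q^2\Big)+\ord(h^4).
\end{equation}

Choose $h_1>\dots>h_n>0$ such that the times $t_i=\frac23\sum_{l\le i}h_l^3$ end at $t_n=t$, and put $\tilde q_i=q^{(i)}(\cdot+2h_1+\dots+2h_i)$. By the $L^2$ energy estimate for differences, $\Phi_\delta$ has $L^2$-Lipschitz constant $e^{C\delta}$ on bounded subsets of $H^2$. Hence
\[
\|\tilde q_i-\Phi_{t_i}(q^{(0)})\|_{L^2}\le Ce^{Ct}\sum_lh_l^4\le Cte^{Ct}h_1 .
\]
By interpolation the difference also tends to zero in $H^2$ as $h_1\to0$, uniformly in $i$. Summing~\eqref{step}, we get $\mathcal I[\tilde q_n](x)-\mathcal I[q^{(0)}](x)\to F_t(x;q^{(0)})$. By b), the exponential of the left-hand side is a ridge function of $\theta$.
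\end{proof}

\begin{corollary}\label{cor:hol}
Let $q_0,v\in H^\infty$ with $\|q_0\|_{L^2}\le M$ and $\|v\|_{L^2}\le1$. Then
\[
G_t(\theta)=F_t(\cdot\,;q_0+\theta v)-F_t(\cdot\,;q_0)
\]
extends to a holomorphic $L^\infty$-valued function on the disc $|\theta|<c/\jb t$, with $\|G_t\|_{L^\infty}\le1$. Here $c\in(0,1)$ depends only on $M$.
\end{corollary}

\begin{proof}
Fix $x$ and let $Z(\theta)=\exp G_t(\theta)(x)$. Log-convexity and~\eqref{Fbound} give $Z(\theta)\le e^{C\jb t|\theta|}$ on $[-1,1]$, where we take $C\ge1$. By the ridge property, $|Z-1|\le4$ on the complex disc of radius $1/(C\jb t)$. By Schwarz's lemma, $|Z-1|\le\frac12$ on the disc of radius $1/(8C\jb t)$. There $\log Z$ is holomorphic and bounded by $1$. Its Taylor coefficients are measurable in $x$ and satisfy Cauchy's estimates uniformly in $x$.
\end{proof}

\subsection{The linearized KdV flow}\label{sec:lin}

For $q_0\in H^\infty$ let $U(t)=\Phi_t'(q_0)$ and $\dot F_t[v]=\partial_\theta F_t(\cdot\,;q_0+\theta v)|_{\theta=0}$.

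\begin{proposition}\label{prop:lin}
Let $j\in\{0,1\}$ and $\|q_0\|_{H^j}\le M$. For all $v\in H^\infty$ and $t\ge0$,
\begin{align}
\|P_NU(t)v\|_{L^\infty}&\le C\jb tN^{1/2-j}\log(2N)\|v\|_{H^j},\label{lin1}\\
\|P_NU(t)v\|_{L^2}&\le C\omega_2(t)N^{-j}\log(2N)\|v\|_{H^j},\label{lin2}\\
\|\dot F_t[v]\|_{W^{1,\infty}}&\le C\jb t\|v\|_{L^2}.\label{lin3}
\end{align}
If $j=1$ and $2\le p\le\infty$, then
\begin{equation}\label{lin4}
\|U(t)v\|_{L^p}\le C\omega_p(t)\|v\|_{H^1}.
\end{equation}
The constants depend only on $M$ and $p$.
\end{proposition}

\begin{proof}
Let $\|v\|_{H^j}=1$ and $q^\theta(t)=\Phi_t(q_0+\theta v)$. For real $|\theta|\le1$, the function $q^\theta$ is bounded in $H^j$ for all times by (K2). For $t'\le t$, the formula
\begin{equation}\label{ext}
q^\theta(t')=q^0(t')+\theta v-2\partial_x^2G_{t'}(\theta)
\end{equation}
extends $q^\theta(t')$ to the disc $|\theta|<\varrho:=c/\jb t$. Thus $\|P_Nq^\theta(t)\|_{L^\infty}$ is at most $CN^2$ on the disc and at most $CN^{1/2-j}$ for real $\theta$. Lemma~\ref{lem:int}(i) gives~\eqref{lin1}.

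Cauchy's estimate gives $\|\dot F_t[v]\|_{L^\infty}\le C\jb t\|v\|_{L^2}$. Since $-2\partial_x^2\dot F_t[v]=U(t)v-v$, estimate~\eqref{lin1} with $j=0$ yields $\|P_N\partial_x\dot F_t[v]\|_{L^\infty}\le C\jb tN^{-1/2}\log(2N)\|v\|_{L^2}$ for $N\ge2$. Summation proves~\eqref{lin3}.

For~\eqref{lin2} we need an $L^2$-bound for complex $\theta$, and a crude one suffices. Let $S(t)=e^{-t\partial_x^3}$. Choose $0=t_0\le\dots\le t_n=t$ with steps of length at most $1$ and $n\le t+1$, and set
\[
D_i(\theta)=P_N\big(q^\theta(t_i)-S(t_i-t_{i-1})q^\theta(t_{i-1})\big).
\]
The kernels of $P_NS(t')\partial_x^l$ with $0\le t'\le1$ and $l\le2$ have $L^1$-norm at most $CN^4$. So $\|D_i\|_{L^\infty}\le CN^4$ on the disc, by~\eqref{ext}. For real $\theta$, Duhamel's formula and $\|(q^\theta)^2\|_{L^1}\le C$ give $\|D_i\|_{L^1}\le CN^4$. By Lemma~\ref{lem:int}(ii), $D_i$ is holomorphic into $L^2$ for $|\theta|<\varrho/4$, with norm at most $CN^4$. Hence
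\[
P_Nq^\theta(t)=S(t)P_N(q_0+\theta v)+\sum_iS(t-t_i)D_i(\theta)
\]
has a holomorphic extension to that disc with $L^2$-norm at most $C\jb tN^4$. For real $\theta$ its norm is at most $CN^{-j}$. Lemma~\ref{lem:int}(i) gives~\eqref{lin2}.

Let $j=1$. Summing over $N$ proves~\eqref{lin4} for $p=2$ and $p=\infty$. If $2<p<3$, Lemma~\ref{lem:int}(ii) with $\vartheta=2/p$ bounds $P_Nq^\theta(t)$ in $L^p$ by $CN^{2-3\vartheta}$ for $|\theta|<(1-\vartheta)\varrho/2$. This is summable in $N$, so Cauchy's estimate gives~\eqref{lin4}. The remaining $p$ follow by H\"older's inequality.
\end{proof}

\subsection{The error estimates}

We apply Proposition~\ref{prop:ap} with $m=5$ and with $m=1$. By~\eqref{aV}, $\|d\|_{H^1}\le C\eps$. So~\eqref{voc} with $r=0$, \eqref{lin4} and~\eqref{ap4} give
\[
\|a(\tau)-A(\tau)\|_{L^p}\le C\omega_p(\tau)\Big(\|d\|_{H^1}+\int_0^\tau\|\Res\|_{H^1}\Big)\le C\eps\jb\tau\omega_p(\tau).
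\]
In the decomposition
\begin{equation}\label{dec}
\V-A\ee_0=(a-A)\ee_0+(\ee(\eps D)-\ee_0)a+w
\end{equation}
the second term is $\ord(\eps)$ in $H^4$. At $\tau=0$, \eqref{dec} shows that $\|w(0)\|_1\le\|B_0+\sigma^{-1}A_0\|_{H^1}+C\eps$. Now~\eqref{ap2} with $m=1$ completes the proof of Theorem~\ref{thm1}.

Corollary~\ref{cor} follows by scaling, since
\[
\|V-V_{app}\|_{H^m}\le C\eps^{3/2}\big(\|\V-A\ee_0\|_{L^2}+\eps^m\|\V-A\ee_0\|_{H^m}\big)
\]
and the last norm is bounded by~\eqref{ap1} and (K2).\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:rough}

\subsection{Perturbations of negative regularity}

For rough data the residual is small only in $H^{-3}$ or $H^{-2}$. To handle such perturbations we use the second Hamiltonian structure of the KdV equation~\cite{Magri},
\[
\J(q)=-\partial_x^3+\mathcal M(q),\qquad\mathcal M(q)\varphi=2(q\varphi)'+2q\varphi'=4(q\varphi)'-2q'\varphi .
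\]
The operator $U(t)$ is the propagator of $v_t=-v_{xxx}+6(qv)_x$. Let $\widetilde U(t)$ be that of $\varphi_t=-\varphi_{xxx}+6q\varphi_x$. Direct differentiation gives
\begin{equation}\label{inter}
\jb{Uv,\widetilde U\varphi}=\jb{v,\varphi},\qquad U\partial_x=\partial_x\widetilde U,\qquad U(t)\J(q_0)=\J(q(t))\widetilde U(t).
\end{equation}
Moreover $\widetilde U(t)\varphi=\varphi-2\partial_x\dot F_t[\varphi']$, because both sides have the same derivative and vanish at $+\infty$. So~\eqref{lin3} yields
\begin{equation}\label{adj}
\|\widetilde U(t)\varphi\|_{L^\infty}\le C(\|q_0\|_{L^2})\jb t\|\varphi\|_{H^1}.
\end{equation}
Let $\eta_n=\eta(\cdot-n)$, $n\in\mathbb Z$, be a partition of unity with $\eta\in C_c^\infty(-1,1)$. Let $[u]_p$ be the $\ell^p$-norm of the sequence $\|\eta_nu\|_{H^{-1}}$. Then $[u]_2\le C\|u\|_{H^{-1}}$.

\begin{lemma}\label{lem:adj}
If $q_0,\varphi\in H^\infty$, $\|q_0\|_{H^1}\le M$ and $p\in\{2,\infty\}$, then $[\widetilde U(t)\varphi]_p\le C\omega_p(t)\|\varphi\|_{L^2}$.
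\end{lemma}

\begin{proof}
By the symmetry $(x,t)\mapsto(-x,-t)$, estimate~\eqref{lin4} also holds for $U(t)^{-1}$. The case $p=2$ follows by duality from~\eqref{inter}.

Let $p=\infty$ and $\|\varphi\|_{L^2}=1$. Put $\chi_0=(1-\partial_x^2)^{-1}\varphi$ and $v_1=\chi_0'-\mathcal M(q_0)\chi_0$. Then $\varphi'=\J(q_0)\chi_0+v_1$ and $\|v_1\|_{L^2}\le C$. Let
\[
\chi=\widetilde U(t)\chi_0,\qquad u=\chi_x=U(t)\chi_0',\qquad I(t)=\int_x^\infty qu .
\]
By~\eqref{adj} and~\eqref{lin4}, $\chi$ and $u$ are $\ord(\jb t)$ in $L^\infty$. We apply $U(t)$ to $\varphi'$, use~\eqref{inter} and integrate from $+\infty$:
\[
\widetilde U(t)\varphi=-u_x+2q\chi-2I(t)-2\partial_x\dot F_t[v_1]+\big(\chi_0-2q_0\chi_0+2I(0)\big).
\]
In view of~\eqref{lin3}, it remains to show $\|I(t)\|_{L^\infty}\le C\jb t$. As $\|I_x\|_{L^\infty}\le C\jb t$, it suffices to bound $P_1I$. We have
\[
3I=\partial_t\dot F_t[\chi_0']-\tfrac12u_x,\qquad I_t=(qu)_{xx}-3(q_xu)_x+3q_{xx}u-6q^2u .
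\]
The first identity and~\eqref{lin3} give $|\int_t^{t+1}P_1I\,dt'|\le C\jb t$. The second and (K3) give $\int_t^{t+1}|P_1I_t|\,dt'\le C\jb t$. Both bounds are uniform in $x$, and together they bound $P_1I(t)$.
\end{proof}

\begin{proposition}\label{prop:neg}
Let $(j,p)\in\{(1,\infty),(1,2),(0,2)\}$ and $q_0,v\in H^\infty$ with $\|q_0\|_{H^j}\le M$. Then
\[
\Big\|\int_t^{t+1}|P_{\le N}U(t')v|\,dt'\Big\|_{L^p}\le C(M,N)\,\omega_p(t)\|v\|_{H^{-2-j}} .
\]
\end{proposition}

\begin{proof}
The operator $\mathcal M=\mathcal M(q_0)$ is bounded from $H^{1-j}$ to $H^{-1}$. Let $\mathcal Z=-\partial_x^{-3}(1-P_{\le N_0})$. For $N_0=N_0(M)$ large, $\mathcal M\mathcal Z$ has norm at most $\frac12$ on $H^{-1}$. Thus $\tilde v=v-(1+\mathcal M\mathcal Z)^{-1}\mathcal M\mathcal Zv$ solves $\tilde v+\mathcal M\mathcal Z\tilde v=v$, and this equation shows that $\tilde v\in H^\infty$. With $v_0=P_{\le N_0}\tilde v$ and $\varphi_0=\mathcal Z\tilde v$ we obtain
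\[
v=v_0+\J(q_0)\varphi_0,\qquad\|v_0\|_{H^j}+\|\varphi_0\|_{H^{1-j}}\le C\|v\|_{H^{-2-j}} .
\]
The contribution of $v_0$ is controlled by~\eqref{lin1} and~\eqref{lin2}. By~\eqref{inter} it remains to estimate $\J(q)\varphi$, where $\varphi=\widetilde U\varphi_0$.

The kernel of $P_{\le N}\partial_x^l$ is a Schwartz function, so
\[
|P_{\le N}\partial_x^l(bu)(x)|\le C\sum_n\jb{x-n}^{-2}\|b\|_{H^1(n-2,n+2)}\|\eta_nu\|_{H^{-1}} .
\]
If $\sup_n\int_t^{t+1}\|b\|_{H^1(n,n+1)}^2\le C$, the Cauchy-Schwarz inequality in time gives
\begin{equation}\label{prod}
\Big\|\int_t^{t+1}|P_{\le N}\partial_x^l(bu)|\,dt'\Big\|_{L^p}\le C\sup_{t\le t'\le t+1}[u(t')]_p .
\end{equation}
For $j=1$ we write $\J\varphi=-\varphi'''+4(q\varphi)'-2q'\varphi$. We apply~\eqref{prod} with $u=\varphi$ and $b\in\{1,q,q'\}$, using (K3) and Lemma~\ref{lem:adj}.

For $j=0$ we write $\J\varphi=-\varphi'''+2q\varphi'+2(q\varphi)'$. To the first two terms we apply~\eqref{prod} with $u=\varphi'=U\varphi_0'$ and $b\in\{1,q\}$, using (K3) and~\eqref{lin2}. For the last term, \eqref{adj} gives $\|q\varphi\|_{L^2}\le C\jb t\|\varphi_0\|_{H^1}$.
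\end{proof}

\subsection{The error estimates}

In all three cases $\eps\tau_\eps\to0$, so Proposition~\ref{prop:ap} applies on $[0,\tau_\eps]$. In case (a) it suffices to treat $p=\infty$, because the error is bounded in $L^2$. Put
\[
\Delta_\eps=\omega_p(\tau_\eps)\Big(\|d\|_{H^{-2-m}}+\int_0^{\tau_\eps}\|\Res\|_{H^{-2-m}}\Big).
\]
By~\eqref{aV}, \eqref{ap3} and~\eqref{ap4}, the bracket is $\ord(\eps\tau_\eps)$ if $m=1$ and $\ord((\eps\tau_\eps)^{1/2})$ if $m=0$. So the hypotheses imply $\Delta_\eps\to0$.

Apply $P_{\le N}$ to~\eqref{voc} and average over $r\in[0,\delta]$, where $0<\delta\le1$. By the KdV equation, $\|P_{\le N}(\Phi_r(q)-q)\|_{L^p}\le C_Nr$ on bounded subsets of $L^2$. Together with Proposition~\ref{prop:neg} this gives
\[
\sup_{\tau\le\tau_\eps}\|P_{\le N}(a-A)\|_{L^p}\le C_N(\delta+\delta^{-1}\Delta_\eps).
\]
Since $\delta$ is arbitrary, the left-hand side tends to zero for every $N$. Moreover, $\|w(\tau)\|_m\le C\eps$ for $\tau\ge\eps^2$ by~\eqref{ap2}.

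If $m=1$, then $\|(1-P_{\le N})(a-A)\|_{L^p}\le CN^{-1/2}$, and the second term in~\eqref{dec} is $\ord(\eps^{1/2})$ in $L^p$. This proves (a) and (b).

If $m=0$, then $a(0)\to A_0$ in $L^2$. So~\eqref{ap3} gives, uniformly in $\tau\le\tau_\eps$,
\begin{align*}
\|a-A\|_{L^2}^2&=\|a\|_{L^2}^2-\|A_0\|_{L^2}^2+2\jb{A-a,A}\\
&\le o(1)+C\|P_{\le N}(a-A)\|_{L^2}+C\|(1-P_{\le N})A\|_{L^2}.
\end{align*}
By~\eqref{equi}, $a-A\to0$ in $L^2$, uniformly in $\tau$. Finally,
\[
\V-A\ee_0=\Pi\ee(\eps D)(a-A)+(\Pi\ee(\eps D)-\ee_0)A+w .
\]
The multiplier in the second term is $\ord(\min\{1,\eps|K|\})$, so this term tends to zero uniformly by~\eqref{equi}. This proves (c).\qed

\section{Proof of Theorem~\ref{thm3}}\label{sec:sharp}

The residual changes the speed of a soliton at a rate of order $\eps$, and hence its position by $\eps\tau^2$. This is the adiabatic drift of formal soliton perturbation theory~\cite{KMa}. We verify it by a modulation argument.

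{\bf a) The mass balance.} The data are smooth and $\|w(0)\|_5\le C\eps$. So Proposition~\ref{prop:ap} and Lemma~\ref{lem:non} give $\|\Res\|_{H^1}\le C\eps$. For $|\eps K|\le k_0$,
\[
\Re\Lambda(K)=\mu d_1K^2-d_2K^4+\ord(\eps\jb K^5),\qquad d_1=(1+\alpha\beta)/\sigma_s>0 .
\]
Since $b$ is symmetric and $g_0$ is real, the symbol~\eqref{symb} equals $i\eps d_3(K_1+K_2)+\ord(\eps^2(1+K_1^2+K_2^2))$. The $d_i$ are real and independent of $\eps$. With~\eqref{gg0} we get
\begin{equation}\label{mass}
\tfrac12\partial_\tau\|a\|_{L^2}^2=\eps\Gamma(a)+\ord(\eps^2+\|w\|_5),
\end{equation}
where $\Gamma(a)=\int\mu d_1a_\xi^2-d_2a_{\xi\xi}^2-2d_3aa_\xi^2$. The solitons have the form $\nu A_1(\sqrt\nu\,\cdot)$ with $\nu>0$, up to translation. On them $\Gamma=\mu d_4\nu^{5/2}+d_5\nu^{7/2}$ with $d_4>0$. This vanishes for at most one $\nu$, which we exclude.

{\bf b) Modulation.} We pass to the variables of~\eqref{q}. After a translation, $A$ becomes $Q(x-\nu t)$ with $Q=-\frac\nu2\operatorname{sech}^2(\frac{\sqrt\nu}2x)$. The mode $a$ becomes a solution $q$ of~\eqref{q} with a forcing $f$, where $\|f\|_{H^1}+\|q(0)-Q\|_{H^1}\le C\eps$. While $q$ is $H^1$-close to a translate of $Q$, the implicit function theorem gives a $C^1$ function $y$ with $y(0)=\ord(\eps)$ such that $\rho=q(\cdot+y(t),t)-Q$ is orthogonal to $Q'$. With $\mathcal L=-\partial_x^2+\nu+6Q$,
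\begin{equation}\label{rho}
\rho_t=\partial_x\big(\mathcal L\rho+(\dot y-\nu)(Q+\rho)+3\rho^2\big)+f(\cdot+y).
\end{equation}
The functional $\mathcal S(q)=\int\frac12q_x^2+q^3+\frac\nu2q^2$ is conserved by~\eqref{q} and critical at $Q$. Hence
\[
\tfrac12\jb{\mathcal L\rho,\rho}+\int\rho^3=\mathcal S(q)-\mathcal S(Q)\le C\eps^2+C\eps\int_0^t\|\rho\|_{H^1}.
\]
Also $2\jb{Q,\rho}+\|\rho\|_{L^2}^2=\|q\|_{L^2}^2-\|Q\|_{L^2}^2=\ord(\eps\jb t)$. For $\rho\perp Q'$ we have the classical coercivity estimate $\jb{\mathcal L\rho,\rho}\ge c\|\rho\|_{H^1}^2-C\jb{Q,\rho}^2$~\cite{Wei}. A continuity argument, followed by testing~\eqref{rho} with $Q'$, gives
\[
\|\rho\|_{H^1}+|\dot y-\nu|\le C\eps\jb t\qquad\text{for }t\le c/\eps .
\]
The functional $\Gamma$ is translation invariant, and it is Lipschitz in the $H^1$-norm on bounded subsets of $H^5$. So~\eqref{mass} and~\eqref{ap2} yield, with a constant $\Gamma_0\ne0$,
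\begin{equation}\label{Qrho}
\jb{Q,\rho}=\Gamma_0\eps t+\ord(\eps+\eps^2\jb t^2).
\end{equation}

{\bf c) The drift.} We have $\mathcal L\partial_\nu Q=-Q$ and $\jb{Q,\partial_\nu Q}>0$. As in~\cite{BSS} we test with a primitive of $\partial_\nu Q$. Fix $1\le t_1\le c/\eps$ and $\eta_*\in C_c^\infty$ equal to $1$ near $0$. The function $\Theta=\eta_*(x/t_1)\int_0^x\partial_\nu Q$ satisfies $\|\Theta\|_{L^2}\le Ct_1^{1/2}$ and $\|\Theta'-\partial_\nu Q\|_{H^2}\le Ct_1^{-1/2}$. For $t\le t_1$, \eqref{rho} gives
\[
\partial_t\jb{\Theta,\rho}=\jb{Q,\rho}-(\dot y-\nu)\jb{Q,\partial_\nu Q}+\ord(\eps t_1^{1/2}+\eps^2t_1^2).
\]
We integrate, and use~\eqref{Qrho} and $|\jb{\Theta,\rho}|\le C\eps t_1^{3/2}$:
\[
\jb{Q,\partial_\nu Q}\big(y(t_1)-\nu t_1\big)=\tfrac12\Gamma_0\eps t_1^2+\ord(\eps t_1^{3/2}+\eps^2t_1^3).
\]
If $t_1$ is large and $\eps t_1$ is small, it follows that
\[
\|Q(\cdot-y(t_1))-Q(\cdot-\nu t_1)\|_{L^p}\ge c\min\{1,\eps t_1^2\}.
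\]
In this range the right-hand side dominates both $\|\rho\|_{L^p}\le C\eps t_1$ and $\|a-\V_1\|_{L^p}\le C\eps$. This gives the lower bound for $\V_1-A$.\qed

\section{Discussion}\label{sec:disc}

\subsection{The approximation result in the original variables}

In~\cite[\S8.1]{HRS}, $\Psi$ is approximated on intervals of length $\eps^{-r}$, $r>0$, and up to an undetermined time-dependent phase. Both restrictions can be removed. Set
\[
\phi_{app}(x,t)=\phi(x,0)+\eps\int_0^{\eps^3t}\big(\gamma_{lin}\partial_\xi^2A+\gamma_{non}A^2\big)(\eps x,\tau)\,d\tau
\]
and $\Psi_{app}=\Psi_{\rm per}\exp(-\eps^2\sigma^{-1}A+i\phi_{app})$.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm1},
\[
\sup_{X\in\R}|\Psi-\Psi_{app}|\le C\eps^2(1+\eps^3t)^2\qquad\text{for }0\le t\le c\eps^{-4}.
\]
\end{corollary}

\begin{proof}
By~\eqref{aV}, \eqref{res} and~\eqref{ap4}, we have $d=\partial_\xi d_0$ and $\Res=\partial_\xi R_0$ with $\|d_0\|_{H^1}+\int_0^\tau\|R_0\|_{H^1}\le C\eps\jb\tau$. So~\eqref{voc}, \eqref{inter} and~\eqref{adj} show that the integral of $a-A$ over any interval is $\ord(\eps\jb\tau^2)$. By~\eqref{aV} the same holds for $\V_1-A$. Now $\partial_x(\phi-\phi_{app})=\eps^2(\V_1-A)(\eps x,\tau)$, and $\phi-\phi_{app}$ vanishes at $x=\infty$ by~\eqref{phase}. Thus $|\phi-\phi_{app}|\le C\eps^2\jb\tau^2$. The amplitudes differ by $\ord(\eps^2)$ by~\eqref{ap1}.
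\end{proof}

\subsection{What remains open}

For $p>2$ our upper and lower bounds agree. For $p=2$ they differ by a factor $\log\tau$, which enters through~\eqref{lin2}. We expect that it can be removed, but have no proof. We also do not know whether data that are only in $L^2$ follow the KdV equation for all $\tau=o(\eps^{-1/2})$. Finally, we have not treated the higher-order approximations of~\cite[Theorem~6.2]{HRS}.

\appendix
\section{Some technical estimates}

\subsection{Estimates for the nonlinear terms}

\begin{lemma}\label{lem:non}
Let $m\in\N_0$ and $\|a\|_{H^m}+\|w\|_m\le M'$. For small $\eps$ and with $C=C(m,M')$,
\begin{align*}
\|\Non^\eps\|_{H^m}&\le C\big(1+\|a\|_{H^1}+\eps^{-1/2}\|\jb{\eps D}w\|_m\big),\\
\|g\|_{H^{m-1}}&\le C\big(\eps+\eps\|a\|_{H^1}+\|w\|_m\big).
\end{align*}
If $m\ge1$, then also
\begin{equation}\label{gg0}
\|g-g_0\|_{H^m}\le C(\eps^2+\|w\|_m).
\end{equation}
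\end{lemma}

\begin{proof}
Each $\Non_j^\eps$ is a quadratic form in $\mathcal Y=(\V_1,\V_2,\eps\partial_\xi\V_2)$ plus $\eps^2\V_2^3$ times an entire function of $\eps^2\V_2$. The difference $g-g_0$ arises from this cubic term and from the quadratic terms that contain $w$.

Let $m\ge1$. Since $H^m$ is an algebra, $\|\Non^\eps\|_{H^m}\le C$ and~\eqref{gg0} holds. The bound on~\eqref{symb} and Young's inequality give $\|g_0\|_{H^{m-1}}\le C\eps\|a\|_{H^m}\|\hat a\|_{L^1}\le C\eps$.

Let $m=0$. We use $\|u\|_{L^\infty}\le C\eps^{-1/2}\|\jb{\eps D}u\|_{L^2}$. It gives $\|\eps^2\V_2\|_{L^\infty}\le C\eps^{3/2}$, hence $|\Non^\eps|\le C|\mathcal Y|^2$. It also gives $\|\mathcal Y\|_{L^\infty}\le C(\|a\|_{H^1}+\eps^{-1/2}\|\jb{\eps D}w\|_0)$, and the first estimate follows. For the second we use $\|u\|_{H^{-1}}\le C\|\hat u\|_{L^\infty}\le C\|u\|_{L^1}$. This yields $\|g_0\|_{H^{-1}}\le C\eps\|a\|_{L^2}\|a\|_{H^1}$ and $\|g-g_0\|_{H^{-1}}\le C(\eps^{3/2}+\|w\|_0)$.
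\end{proof}

\subsection{An inequality for holomorphic functions}

The following lemma is a form of the two-constants theorem.

\begin{lemma}\label{lem:int}
Let $G$ be holomorphic on the disc $|z|<\varrho$ with values in a complex Banach space $\mathcal X$, and let $\|G\|_{\mathcal X}\le M_1$.

(i) If $\|G(\theta)\|_{\mathcal X}\le M_0$ for real $\theta$, then $\|G'(0)\|_{\mathcal X}\le C\varrho^{-1}M_0\log(3+M_1/M_0)$.

(ii) Let $\mathcal X=L^\infty(\R)$, $1\le p<\infty$ and $0<\vartheta<1$. If $\|G(\theta)\|_{L^p}\le M_0$ for real $\theta$, then $G$ is holomorphic into $L^{p/\vartheta}$ for $|z|<(1-\vartheta)\varrho/2$, with norm at most $M_0^\vartheta M_1^{1-\vartheta}$.
\end{lemma}

\begin{proof}
We may assume $\varrho=M_1=1$. In the upper or lower half disc, the arc has harmonic measure $\frac2\pi|\arg\frac{1+z}{1-z}|\le2|z|$ at $z$. So for $|z|\le(1-\vartheta)/2$ the diameter has measure at least $\vartheta$. Let $\varpi_z$ be the harmonic measure on the diameter, normalized to have mass one. For scalar holomorphic $h$ with $|h|\le1$, subharmonicity gives
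\begin{equation}\label{two}
\log|h(z)|\le\vartheta\int_{-1}^1\log|h|\,d\varpi_z .
\end{equation}
For (i) we apply~\eqref{two} to linear functionals of $G$, with $1-\vartheta=1/\log(3+1/M_0)$. This gives $\|G(z)\|\le M_0^\vartheta\le eM_0$ for $|z|\le(1-\vartheta)/2$, and Cauchy's estimate gives the claim.

For (ii), \eqref{two} and Jensen's inequality give $|G(z)(x)|^{p/\vartheta}\le\int|G(\theta)(x)|^p\,d\varpi_z(\theta)$ for almost every $x$. Integration in $x$ proves the bound. Holomorphy follows from the bound and from the holomorphy of the pairings with test functions.
\end{proof}

\end{document}
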